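\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\thr}{\delta_{\mathrm{hom}}^{\mathrm{VC}}}
\newcommand{\cthr}{\delta_{\chi}^{\mathrm{VC}}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\title{Bounded-VC homomorphism thresholds beyond cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold $\thr(H;J)$ is the minimum degree density above which $H$-free graphs of bounded VC-dimension have $J$-free homomorphic images of bounded size. Huang, Liu, Rong and Xu determined it when $H$ and $J$ are both cliques. We extend their theorem in each argument.

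First, we prove an upper bound for arbitrary $H$ and $J$ in terms of the fractional chromatic number $\chi_f(J)$. With a matching construction, it determines $\thr(H;K_t)$ for every complete multipartite graph $H$ and every $t$. For every nonbipartite $H$, we show that $\thr(H;K_t)$ tends to the bounded-VC chromatic threshold of $H$, either in finitely many steps or at rate $\Theta(1/t)$.

Second, for every connected $J$ we express $\thr(K_s;J)$ exactly as a supremum over finite graphs. The clique formula with $t$ replaced by $\chi_f(J)\ge s$ is correct whenever $J$ has $s-2$ dominating vertices. It is false in general, and we determine precisely how far off it can be.
\end{abstract}

\section{Introduction}

\subsection{Overview}
How large must the minimum degree of an $H$-free graph be to force a simple global structure? Erd\H{o}s and Simonovits~\cite{ES} asked this for bounded chromatic number, and the critical density is called the \emph{chromatic threshold} of $H$. It equals $\frac13$ for the triangle~\cite{Th} and $\frac{2s-5}{2s-3}$ for $K_s$~\cite{GL,Ni}, and it is known for all graphs~\cite{ABGKM}. The \emph{homomorphism threshold} asks in addition for a homomorphism to a bounded graph that is again $H$-free. For cliques the two thresholds agree~\cite{Lu,GL}. Exact values for other graphs were found only recently~\cite{HRS,GHL}, as were results in which different graphs are forbidden in the source and in the image~\cite{GHW,BSTW}. See~\cite{HL} for a survey.

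The answers change when the VC-dimension is bounded. Here $\VC(G)$ is the largest size of a vertex set each of whose subsets is cut out by the neighborhood of some vertex. We write $G\to F$ if there is a homomorphism from $G$ to $F$. For a graph $H$ and a graph or family $\cJ$, let
\begin{align*}
\thr(H;\cJ):=\inf\big\{\alpha\ge0:\ &\forall d\ \exists\,\cJ\text{-free }F\text{ such that every sufficiently large }H\text{-free }G\\
&\text{with }\VC(G)\le d\text{ and }\delta(G)\ge\alpha|G|\text{ satisfies }G\to F\big\}.
\end{align*}
Dropping the condition on $F$ gives the \emph{bounded-VC chromatic threshold} $\cthr(H)$ of~\cite{LSSX}. The decreasing function
\[
\theta_r(y):=\frac{(r-3)y+1}{(r-2)y+1}=\frac{r-3}{r-2}+\frac{1}{(r-2)\big((r-2)y+1\big)}\qquad(y\ge1)
\]
takes the values $\frac{r-2}{r-1}$ and $\frac{2r-5}{2r-3}$ at $y=1$ and $y=2$. Huang, Liu, Rong and Xu showed that it interpolates between the homomorphism and chromatic problems for cliques.

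\begin{theorem}[\cite{HLRX}]\label{thm:old}
If $t\ge s\ge3$, then $\thr(K_s;K_t)=\theta_s(t-s+2)$.
\end{theorem}

\subsection{Arbitrary forbidden graphs}
Let $\chi(H)=r\ge3$. The \emph{decomposition family} $\cM(H)$ consists of the graphs obtained from $H$ by deleting $r-2$ independent sets and then all isolated vertices. Gishboliner, Huang and Liu~\cite{GHL}, and Hu, Liu, Zhang and Hong~\cite{HLZH}, proved that
\begin{equation}\label{eq:chi}
\cthr(H)=\tfrac{r-3}{r-2}\ \text{ if $\cM(H)$ contains a forest,}\qquad \cthr(H)=\tfrac{r-2}{r-1}\ \text{ otherwise.}
\end{equation}
The Erd\H{o}s--Stone theorem gives $\cthr(H)\le\thr(H;J)\le\frac{r-2}{r-1}$, so only the first case needs attention.

Let $q(H)$ be the supremum of the chromatic numbers of graphs that contain no member of $\cM(H)$. It is finite exactly when $\cM(H)$ contains a forest. It equals $1$ exactly when deleting some edge lowers $\chi(H)$, as happens for cliques. Our first result bounds the fractional chromatic number of the image.

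\begin{theorem}\label{thm:upper}
Let $\chi(H)=r\ge3$ and $q=q(H)<\infty$. For all real $y\ge1$, $\eps>0$ and $d\in\mathbb N$ there is a graph $F$ with $\chi_f(F)<q(y+r-2)$ such that every sufficiently large $H$-free graph $G$ with $\VC(G)\le d$ and $\delta(G)\ge(\theta_r(y)+\eps)|G|$ satisfies $G\to F$. Consequently, for every graph $J$ with $\chi_f(J)\ge q(r-1)$,
\[
\thr(H;J)\le\theta_r\Big(\frac{\chi_f(J)}{q}-r+2\Big).
\]
\end{theorem}

This is stronger than the upper bound of Theorem~\ref{thm:old} even for $H=K_s$. Under the same degree condition, one image avoids not only $K_t$ but every graph with fractional chromatic number at least $t$. The next theorem shows that the bound is attained for all $r$ and $q$. Theorem~\ref{thm:old} is the case in which all parts have size one.

\begin{theorem}\label{thm:multi}
Let $r\ge3$, $t\ge2$, and let $H$ be the complete $r$-partite graph with parts of sizes $h_1\le\dots\le h_r$. Then
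\[
\thr(H;K_t)=\begin{cases}\theta_r\big(\frac{t}{h_2}-r+2\big)&\text{if $h_1=1$ and $t\ge(r-1)h_2$,}\\[1mm]
\frac{r-2}{r-1}&\text{otherwise.}\end{cases}
\]
\end{theorem}

The interpolation phenomenon holds for every nonbipartite graph, and only two speeds of convergence are possible.

\begin{theorem}\label{thm:rate}
Let $\chi(H)\ge3$. Either $\thr(H;K_t)=\cthr(H)$ for all large $t$, or
\[\thr(H;K_t)=\cthr(H)+\Theta_H(1/t).\]
\end{theorem}

\subsection{Arbitrary targets}
We next keep $H=K_s$ and let $J$ vary. Theorem~\ref{thm:upper} suggests that Theorem~\ref{thm:old} might hold for all $J$, with $\chi_f(J)$ in place of $t$. We prove this for a large class of graphs, disprove it in general, and find the best possible bounds in terms of $\chi_f(J)$.

\begin{theorem}\label{thm:target}
Let $s\ge3$ and let $x\ge s$ be rational.
\begin{enumerate}
\item[(1)] If $\chi_f(J)=x$, then $\theta_s(x)\le\thr(K_s;J)\le\theta_s(x-s+2)$.
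\item[(2)] The upper bound is attained if $J$ has $s-2$ vertices that are adjacent to all other vertices.
\item[(3)] The thresholds of the graphs $J$ with $\chi_f(J)=x$ are dense in $[\theta_s(x),\theta_s(x-s+2)]$.
\end{enumerate}
\end{theorem}

For example, $\thr(K_3;K_1\vee C_{2k+1})=\frac{k}{3k+1}$, where $\vee$ denotes the join. More generally, by (2), every rational number in $\big(\frac{s-3}{s-2},\frac{2s-5}{2s-3}\big]$ is the threshold of some $J$.

The exact value can be described without reference to VC-dimension or to the size of the image. For a graph $B$ and a nonempty set $S\subseteq V(B)$, put
\[\delta(B,S):=\min_{v\in V(B)}\frac{|N_B(v)\cap S|}{|S|}.\]
Call $(B,S)$ an \emph{$s$-template} if the common neighborhood in $B$ of every copy of $K_{s-2}$ in $B[S]$ is independent. Note that $B$ may contain large cliques outside $S$. We say that $B$ \emph{forces} $\cJ$ if every $F$ with $B\to F$ contains a member of $\cJ$.

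\begin{theorem}\label{thm:formula}
For every $s\ge3$ and every nonempty family $\cJ$ of connected graphs,
\[\thr(K_s;\cJ)=\sup\{\delta(B,S):(B,S)\text{ is an $s$-template and $B$ forces }\cJ\}.\]
\end{theorem}

\subsection{Our approach}
For the lower bounds, we replace a finite graph $B$ by a locally sparse graph with the same small homomorphic images, and attach it to a blowup of $B[S]$. The first step is a variant of the sparse incomparability lemma of Ne\v{s}et\v{r}il and Zhu~\cite{NZ}. It is also close to the random gadget of~\cite{GHL}, and a related transfer statement appears in~\cite{BSTW}. The attachment follows Hajnal's construction (see~\cite{ES}). To force a copy of $J$, rather than only a homomorphic image of it, we prove a Ramsey-type property of Kneser graphs.

For the upper bounds, we classify vertices by their neighbors in a bounded random sample, an idea used by Oberkampf and Schacht~\cite{OS}. Our sample consists of small sets that behave like single vertices. We color the image fractionally with common neighborhoods of blown-up cliques, as Kim et al.~\cite{Kim} did to bound $\chi_f(G)$. The sharp constant comes from a greedy choice of a clique, modeled on the one in~\cite{HLRX}. The proofs do not use Theorem~\ref{thm:old}.

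\medskip
\noindent\textbf{Notation.} Graphs are finite and simple, and every forbidden graph has an edge. Throughout, $m:=r-2$, or $m:=s-2$ when $H=K_s$. The Kneser graph $\KG(a,b)$ has the $b$-subsets of $[a]$ as vertices, with disjoint sets adjacent.

We use the following standard facts~\cite{SU}. We have $\chi_f(F)\le x$ if and only if every probability measure on $V(F)$ gives some independent set measure at least $1/x$. The parameter $\chi_f$ is monotone under homomorphisms, is additive under joins, and takes the maximum under disjoint unions. Also $\chi_f(\KG(a,b))=a/b$ for $a\ge2b$. By the Sauer--Shelah lemma, a set system of VC-dimension at most $d$ has at most $(z+1)^d$ traces on any $z$ points.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:lower} contains the constructions. Theorems~\ref{thm:upper}--\ref{thm:rate} are proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:target} and~\ref{thm:formula} in Section~\ref{sec:target}. Section~\ref{sec:end} discusses what remains open.

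\section{Lower bound constructions}\label{sec:lower}

\subsection{From a finite graph to a dense graph}

\begin{lemma}\label{lem:lift}
Let $L$ be a spanning subgraph of a graph $B$, and let $f\in\mathbb N$. For some $N$ there is a graph $T$ on $V(B)\times[N]$ such that the projection $\pi:T\to B$ is a homomorphism and the following hold.
\begin{enumerate}
\item[(1)] The edges of $T$ that project into $L$ form $N$ disjoint copies of $L$, one on each set $V(B)\times\{i\}$.
\item[(2)] Every cycle of length $3$ or $4$ in $T$ lies in one of these copies.
\item[(3)] If $T\to F$ and $|F|\le f$, then $B\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ large and start with the $N$ copies of $L$. For every $uv\in E(B)\setminus E(L)$ and all $i\ne j$, add the edge $(u,i)(v,j)$ independently with probability $N^{-9/10}$. Contracting each set $V(B)\times\{i\}$ turns the random edges into a loopless multigraph $Q$ on $[N]$. The expected number of cycles of length $2$, $3$ or $4$ in $Q$ is $O(N^{2/5})$.

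Fix $uv\in E(B)\setminus E(L)$ and $I\subseteq[N]$ with $|I|\ge f^{-|B|}N$. The number of random edges $(u,i)(v,j)$ with $i,j\in I$ is binomial with mean $\Omega(N^{11/10})$. By Chernoff's bound, it exceeds $N$ with probability $1-e^{-\Omega(N^{11/10})}$. So there is an outcome in which this holds for all $uv$ and $I$, and $Q$ has at most $N$ cycles of length at most $4$. Delete one random edge from each such cycle, and call the result $T$.

Property (1) is clear. A cycle of length at most $4$ that uses a random edge would give a nonempty closed trail of length at most $4$ in what remains of $Q$, so (2) holds. For (3), let $\varphi:T\to F$ be a homomorphism. The maps $\varphi(\cdot,i):V(B)\to V(F)$ are equal to a single map $\psi$ for all $i$ in some set $I$ of size at least $f^{-|B|}N$. Every edge of $B$ is the projection of an edge of $T$ inside $V(B)\times I$. Hence $\psi$ is a homomorphism.
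\end{proof}

\begin{definition}\label{def:G}
Let $B,L,f,T$ be as above, let $\emptyset\ne S\subseteq V(B)$, and let $k\in\mathbb N$. Let $S^*$ be the blowup of $B[S]$ in which every vertex is replaced by $k$ copies, and extend $\pi$ to $S^*$ in the natural way. The graph $G_{f,k}$ is the disjoint union of $T$ and $S^*$, together with all edges $uz$ such that $u\in T$, $z\in S^*$ and $\pi(u)\pi(z)\in E(B)$.
\end{definition}

\begin{lemma}\label{lem:transfer}
If $B$ forces $\cJ$ and all the graphs $G_{f,k}$ are $H$-free, then $\thr(H;\cJ)\ge\delta(B,S)$. In particular, $\thr(K_s;\cJ)\ge\delta(B,S)$ for every $s$-template $(B,S)$ such that $B$ forces $\cJ$.
\end{lemma}

\begin{proof}
We first bound the VC-dimension. Let $Z$ be a set of $z$ vertices of $G_{f,k}$. The vertices of $S^*$ have at most $|B|$ traces on $Z$. The trace of $u\in T$ is determined by $\pi(u)$ and $N_T(u)\cap Z$. By Lemma~\ref{lem:lift}(2), two vertices of $T$ have at most $|B|$ common neighbors in $T$, so there are at most $1+z+|B|\binom z2$ sets $N_T(u)\cap Z$. If $Z$ is shattered, then $2^z\le|B|\big(2+z+|B|\binom z2\big)$. Thus $\VC(G_{f,k})$ is bounded in terms of $|B|$ alone.

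For fixed $f$ and $k\to\infty$, we have $\delta(G_{f,k})\ge(\delta(B,S)-o(1))|G_{f,k}|$. By Lemma~\ref{lem:lift}(3), $G_{f,k}$ has no homomorphism to a $\cJ$-free graph on at most $f$ vertices. As $f$ is arbitrary, the first statement follows.

For the second, take $L$ edgeless, so that $T$ is triangle-free. A copy of $K_s$ in $G_{f,k}$ would have at least $s-2$ vertices in $S^*$. It would project to a copy of $K_s$ in $B$ with at least $s-2$ vertices in $S$, which a template does not contain.
\end{proof}

\subsection{The construction for Theorem~\ref{thm:multi}}
One family of pairs $(B,S)$ serves for all our explicit lower bounds.

\begin{definition}\label{def:B}
Let $a\ge b\ge1$ and $q\ge1$. Let $B[S]$ be complete $(m+1)$-partite, with a part $X_0$ of size $b$ and parts $X_1,\dots,X_m$ of size $a$. Let $\Gamma$ be a graph with a $b$-set $A_v\subseteq X_1$ assigned to each vertex $v$. Let $B-S$ be the join $\Gamma\vee C_1\vee\dots\vee C_m$, where each $C_i$ is a clique on $q$ vertices. Join every vertex of $C_i$ to $S\setminus X_i$, and join every $v\in V(\Gamma)$ to $A_v\cup X_2\cup\dots\cup X_m$.
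\end{definition}

Every vertex has at most $a$ non-neighbors in $S$, and $|S|=ma+b$. Hence $\delta(B,S)=\theta_{m+2}(a/b)$.

A copy $K$ of $K_m$ in $B[S]$ avoids exactly one part $X_i$. Put $\Gamma_x:=\{v:x\in A_v\}$. The common neighborhood of $K$ is
\begin{equation}\label{eq:link}
X_i\cup C_i\ \text{ if }i\ge1,\qquad X_0\cup\Gamma_x\ \text{ if $i=0$ and }K\cap X_1=\{x\}.
\end{equation}
In both cases the vertices of $X_i$ are isolated in this neighborhood.

\begin{prop}\label{prop:multi}
Let $r\ge3$, $q\ge1$ and $t\ge(r-1)q$. If $H$ contains the complete $r$-partite graph $K_{1,q,\dots,q}$, then $\thr(H;K_t)\ge\theta_r(t/q-r+2)$.
\end{prop}

\begin{proof}
In Definition~\ref{def:B}, take $a=t-mq$ and $b=q$. Identify $X_1$ with $\mathbb Z_a$, let $\Gamma$ be a complete graph indexed by $\mathbb Z_a$, and put $A_v=\{v,v+1,\dots,v+q-1\}$. Then $|\Gamma_x|=q$ for all $x$. Since $B-S=K_t$, the graph $B$ forces $K_t$.

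Let $L$ consist of the edges inside the cliques $C_i$ and $\Gamma_x$. Its maximum degree is at most $2q-2$. By Lemma~\ref{lem:transfer}, it suffices to show that $G_{f,k}$ has no copy of $K_{1,q,\dots,q}$. Suppose that it has one.

If three of the parts lie in $T$, then $T$ contains $K_{1,q,q}$. Every edge of this graph is in a triangle, so by Lemma~\ref{lem:lift}(2) it lies in a copy of $L$. This is impossible, as it has a vertex of degree $2q$.

Otherwise $m$ of the parts meet $S^*$, and they give a copy $K$ of $K_m$ in $S^*$. The other two parts give a star $K_{1,q}$ in the common neighborhood of $K$. By~\eqref{eq:link}, all edges of this star project into one $q$-vertex clique of $L$. By Lemma~\ref{lem:lift}(1), its center then has at most $q-1$ neighbors in the star, a contradiction.
\end{proof}

\subsection{Ramsey properties of Kneser graphs}
Rainbow complete bipartite subgraphs~\cite{ST} and monochromatic cliques~\cite{AFL} in Kneser graphs are known from topological methods. We need arbitrary subgraphs, but we can afford slack in the parameters.

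We use Harris's inequality~\cite{Har}: under a product measure on the subsets of $[a]$, down-closed families satisfy $\mu(\mathcal D\cap\mathcal D')\ge\mu(\mathcal D)\mu(\mathcal D')$. Its application to intersecting families goes back to Kleitman~\cite{Kl}.

\begin{lemma}\label{lem:kneser}
Let $J$ be a graph, let $y>\max\{2,\chi_f(J)\}$ be rational, and let $M\in\mathbb N$. If $a/b=y$ and $a$ is sufficiently large, then the following hold.
\begin{enumerate}
\item[(1)] In every vertex coloring of $\KG(a,b)$ with $M$ colors, proper or not, $J$ has a homomorphism to the subgraph induced by some color class.
\item[(2)] $\KG(a,b)$ forces $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=|J|$ and $p=1/\max\{2,\chi_f(J)\}$. Let $\mu$ be the distribution of a subset of $[a]$ that contains each point independently with probability $p$. A fractional coloring of $J$ gives a random independent set that contains each vertex with probability exactly $p$. Take independent samples $I_1,\dots,I_a$ of it, and put $A_v=\{i:v\in I_i\}$. Each $A_v$ has distribution $\mu$, and $A_u\cap A_v=\emptyset$ whenever $uv\in E(J)$. So any choice of $b$-subsets of the sets $A_v$ is a homomorphism $J\to\KG(a,b)$.

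Given a coloring of the $b$-sets, let $c(A)$ be the set of colors of the $b$-subsets of $A$. The families $\mathcal D_j=\{A:j\notin c(A)\}$ are down-closed, and their intersection is $\{A:|A|<b\}$. Its measure $\rho$ tends to $0$ as $a\to\infty$, because $b/a<p$.

For (1), Harris's inequality gives $\prod_{j=1}^M\mu(\mathcal D_j)\le\rho$. So $\mu(\mathcal D_j)\le\rho^{1/M}<1/k$ for some $j$. With positive probability, every $A_v$ contains a $b$-set of color $j$.

For (2), regard a homomorphism $\KG(a,b)\to F$ as a proper coloring. Since $p\le\frac12$, two $\mu$-random sets can be coupled to be disjoint. They cannot both contain a $b$-set of color $j$, so $\mu(\mathcal D_j)\ge\frac12$.

The family $\mathcal P=\{A:|c(A)|<k\}$ is down-closed. Let $A,A'$ be independent $\mu$-random sets, and let $\mathcal E$ be the event that $A,A'\in\mathcal P$ and $c(A)\cap c(A')=\emptyset$. Condition on $A$ and apply Harris's inequality to $\mathcal P$ and the families $\mathcal D_j$ with $j\in c(A)$. This gives
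\[\Pr(\mathcal E)\ge2^{-k}\mu(\mathcal P)^2.\]
Now let $C$ be a uniformly random set of colors. The families $\mathcal Q=\{A:c(A)\subseteq C\}$ and $\mathcal Q'=\{A:c(A)\cap C=\emptyset\}$ are down-closed, and their intersection has measure $\rho$. Therefore
\[\rho\ge\mathbb E_C\big[\mu(\mathcal Q)\mu(\mathcal Q')\big]\ge2^{-2k}\Pr(\mathcal E)\ge2^{-3k}\mu(\mathcal P)^2 .\]
So $\mu(\mathcal P)<1/k$ for large $a$, and with positive probability $|c(A_v)|\ge k$ for all $v$. We may then choose $b$-subsets of the sets $A_v$ with pairwise distinct colors. These colors span a copy of $J$ in $F$.
\end{proof}

\begin{prop}\label{prop:target}
Let $s\ge3$, let $U\subseteq V(J)$ with $|U|\le s-2$, and put $y_0=\max\{2,\chi_f(J-U)\}$. For every rational $y>y_0$ there is an $s$-template $(B,S)$ with $\delta(B,S)=\theta_s(y)$ such that $B$ forces $J$. Hence $\thr(K_s;J)\ge\theta_s(y_0)$.
\end{prop}

\begin{proof}
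By Lemma~\ref{lem:kneser}(2), some $\Gamma=\KG(a,b)$ with $a/b=y$ forces $J-U$. In Definition~\ref{def:B}, take $q=1$, $X_1=[a]$ and $A_v=v$. Each $\Gamma_x$ is independent, so $(B,S)$ is an $s$-template by~\eqref{eq:link}. As $B-S=K_m\vee\Gamma$, every $F$ with $B\to F$ contains $K_m\vee(J-U)$, and hence $J$. Apply Lemma~\ref{lem:transfer} and let $y\to y_0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{A sample of small sets}
We use two results on set systems of VC-dimension at most $d$.
\begin{itemize}
\item Haussler's packing lemma~\cite{Hau}: if the ground set has $n$ points, there are $\ell=\ell(d,\xi)$ members such that every member differs from one of them in at most $\xi n$ points.
\item The Vapnik--Chervonenkis theorem~\cite{VC}: there is $M=M(d,\eps)$ such that, for any distribution on the ground set, with probability at least $\frac23$ the frequency of every member among $M$ independent samples is within $\eps$ of its probability.
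\end{itemize}

\begin{lemma}\label{lem:sample}
For all $d,h\in\mathbb N$ and $\eps>0$ there is $M$ with the following property. Every sufficiently large graph $G$ with $\VC(G)\le d$ has disjoint $h$-sets $Y_1,\dots,Y_M\subseteq V(G)$ such that
\begin{enumerate}
\item[(1)] between any two of them, either all edges or no edges are present;
\item[(2)] every vertex is complete to at least $(\delta(G)/|G|-\eps)M$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|G|$. The sets $N(v)^h\subseteq V(G)^h$ have at most $(zh+1)^d$ traces on any $z$ tuples. So their VC-dimension is bounded in terms of $d$ and $h$. Let $M$ be given by the Vapnik--Chervonenkis theorem for this bound and accuracy $\eps/2$. Then choose $\xi>0$ with $h\xi\le\eps/2$ and $M^2h^2\xi\le\frac16$.

The $\ell(d,\xi)$ neighborhoods given by Haussler's lemma cut $V(G)$ into at most $2^\ell$ atoms. Form a random $h$-tuple $Y$ by picking an atom with probability proportional to its size, and then $h$ independent uniform vertices in it. Each entry of $Y$ is uniform on $V(G)$.

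Say that $v$ \emph{splits} $Y$ if it is adjacent to some but not all entries. In that case some entry lies in the symmetric difference of $N(v)$ and the neighborhood approximating it. So, for each fixed $v$,
\[\Pr(v\text{ splits }Y)\le h\xi\qquad\text{and}\qquad\Pr\big(Y\in N(v)^h\big)\ge\delta(G)/n-\eps/2.\]

Let $Y_1,\dots,Y_M$ be independent copies of $Y$. Then (2) holds with probability at least $\frac23$. By independence, the probability that an entry of some $Y_i$ splits some $Y_j$ with $j\ne i$ is at most $M^2h^2\xi\le\frac16$. If this does not happen, then (1) holds. Finally, two given entries coincide with probability at most $2^\ell/n$, so all $Mh$ entries are distinct with probability $1-o(1)$.
\end{proof}

\subsection{The bounded image}\label{sec:setup}
Let $\chi(H)=m+2$, $h=|H|$ and $q=q(H)<\infty$. Fix $d$ and reals $\alpha,\beta$ with $0<1-\alpha<\beta<1/m$. Let $G$ be a sufficiently large $H$-free graph with $\VC(G)\le d$ and $\delta(G)\ge\alpha|G|$.

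Apply Lemma~\ref{lem:sample} with $\eps=\alpha+\beta-1$. Let $R$ be the graph on $[M]$ in which $ij$ is an edge if $Y_i$ is complete to $Y_j$. For $v\in V(G)$ put
\[\tau(v):=\{i\in[M]:v\text{ is complete to }Y_i\}.\]
Then $|\tau(v)|\ge(1-\beta)M$. Since $\tau(v)=N_R(i)$ for $v\in Y_i$, also $\delta(R)\ge(1-\beta)M$.

As $m\beta<1$, any $m$ sets of the form $\tau(v)$ or $N_R(i)$ have a common element. Hence every $\tau(v)$ contains a copy of $K_m$ in $R$, and every such copy extends to a copy of $K_{m+1}$. For a copy $K$ of $K_m$ in $R$, let $W_K:=\{v:K\subseteq\tau(v)\}$. These sets cover $V(G)$.

\begin{claim}\label{cl:W}
Every $G[W_K]$ is $q$-colorable.
\end{claim}

\begin{poc}
Otherwise $G[W_K]$ contains a member of $\cM(H)$. The set $W_K$ is complete to each $Y_i$ with $i\in K$, and hence disjoint from it. Also $|W_K|\ge h$, because $K$ extends to a copy of $K_{m+1}$. Place the $m$ deleted independent sets of $H$ in the sets $Y_i$ with $i\in K$. Place the deleted isolated vertices on unused vertices of $W_K$. This gives a copy of $H$ in $G$.
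\end{poc}

Fix a proper $q$-coloring of each $G[W_K]$. Put two vertices in the same \emph{class} if they have the same set $\tau(v)$ and the same color in every $W_K$ that contains them. The classes are independent, and there are at most $D:=2^Mq^{M^m}$ of them. Let $F_G$ be the graph on the classes in which two classes are adjacent if $G$ has an edge between them. Then $G\to F_G$, and the classes inside any $W_K$ induce a $q$-colorable subgraph of $F_G$.

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:multi}}
The following lemma produces the function $\theta_r$.

\begin{lemma}\label{lem:greedy}
Let $\beta>0$ and $\gamma:=1-m\beta>0$. Let $R$ be a graph with $\delta(R)\ge(1-\beta)|R|$, and let $g:V(R)\to[0,1]$ have average at most $\beta$. Then $R$ has a clique $z_1,\dots,z_{m+1}$ with $g(z_1)\le\dots\le g(z_{m+1})$ and
\[\beta\sum_{i=1}^mg(z_i)+\gamma\,g(z_{m+1})\le\beta .\]
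\end{lemma}

\begin{proof}
Let $N_1=V(R)$. Successively choose $z_i\in N_i$ to minimize $g$, and put $N_{i+1}=N_i\cap N_R(z_i)$. For $i\le m+1$ we have $|N_i|\ge(1-(i-1)\beta)|R|>0$. The values $g_i=g(z_i)$ are nondecreasing. With $g_0=0$, we have $g\ge\sum_{i=1}^{m+1}(g_i-g_{i-1})\mathbf 1_{N_i}$ pointwise. Taking averages gives
\[\beta\ge\sum_{i=1}^{m+1}(g_i-g_{i-1})\big(1-(i-1)\beta\big)=\beta\sum_{i=1}^mg_i+\gamma g_{m+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\alpha:=\theta_r(y)+\eps<1$. Use Section~\ref{sec:setup} with $\beta=1-\theta_r(y)-\eps/2$, and put $\gamma=1-m\beta$. Since $\beta<\frac{y}{my+1}$, we have $\gamma>0$ and $\beta/\gamma<y$. We also have $\beta\ge\gamma$. Indeed, otherwise $(m+1)\beta<1$, so $R$ contains $K_{m+2}$ and $G$ contains $H$.

Let $\nu$ be a probability measure on the classes, and let $w=\max_K\nu(W_K)$. For $i\in[M]$, let $g(i)$ be the measure of the classes $P$ with $i\notin\tau(P)$. The average of $g$ is at most $\beta$. Take the clique $Z=\{z_1,\dots,z_{m+1}\}$ given by Lemma~\ref{lem:greedy}. The union bound gives
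\[\sum_{i=1}^mg(z_i)\ge1-w.\]
For every class $P$, the number of $i$ with $z_i\notin\tau(P)$, plus the number of $i$ with $P\subseteq W_{Z\setminus\{z_i\}}$, is at least $2$. Averaging over $\nu$ gives
\[\sum_{i=1}^{m+1}g(z_i)\ge2-(m+1)w .\]
Multiply these two inequalities by $\beta-\gamma$ and $\gamma$ respectively, and add them. By Lemma~\ref{lem:greedy},
\[\beta\ge(\beta-\gamma)(1-w)+\gamma\big(2-(m+1)w\big)=\beta+\gamma-(\beta+m\gamma)w .\]
Thus $w\ge1/(m+\beta/\gamma)$. Some independent set of $F_G$ has measure at least $w/q$, so
\[\chi_f(F_G)\le q(m+\beta/\gamma)<q(m+y).\]
Let $F$ be the disjoint union of all graphs on at most $D$ vertices with fractional chromatic number less than $q(m+y)$. This proves the first statement. The second follows by taking $y=\chi_f(J)/q-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Every member of $\cM(H)$ contains two whole parts of $H$. If $h_1\ge2$, then $\cM(H)$ has no forest, and~\eqref{eq:chi} gives the result.

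Let $h_1=1$. Then $K_{1,h_2}$ belongs to $\cM(H)$ and is contained in every member. So $q(H)$ is the largest chromatic number of a graph with maximum degree less than $h_2$, which is $h_2$. For $t\ge(r-1)h_2$, Theorem~\ref{thm:upper} and Proposition~\ref{prop:multi} give matching bounds. At $t=(r-1)h_2$ their common value is $\frac{r-2}{r-1}$. The threshold is nonincreasing in $t$ and never exceeds $\frac{r-2}{r-1}$, which settles smaller $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Let $r=\chi(H)$. By~\eqref{eq:chi} we may assume that $q(H)<\infty$ and $\cthr(H)=\frac{r-3}{r-2}$. Theorem~\ref{thm:upper} gives the upper bound $\frac{r-3}{r-2}+O_H(1/t)$. Suppose that the first alternative fails. By monotonicity, $\thr(H;K_t)>\frac{r-3}{r-2}$ for all $t$. It suffices to deduce that
\begin{equation}\label{eq:gap}
\thr(H;K_t)\ge\theta_r(2t-1)\qquad\text{for all }t\ge2 .
\end{equation}

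Put $t'=m^{m-1}t$, and choose $\alpha$ with $\frac{r-3}{r-2}<\alpha<\thr(H;K_{t'})$. There is $d$ such that $H$-free graphs with VC-dimension at most $d$ and minimum degree density at least $\alpha$ have no common $K_{t'}$-free image, even if only large graphs are considered. Fix $\beta\in(1-\alpha,1/m)$, and let $D$ be as in Section~\ref{sec:setup}. Given $f\in\mathbb N$, we can choose a large such graph $G$ with no homomorphism to a $K_{t'}$-free graph on at most $Df^{2^D}$ vertices.

Call a collection of classes of $G$ \emph{linked} if, for every coloring of their union with $f$ colors, we can choose a monochromatic subset of each class so that any two chosen subsets are joined by an edge. A subcollection of a linked collection is linked.

\begin{claim}
There are linked classes $P_1,\dots,P_t$ and a clique $z_1,\dots,z_{m-1}$ of $R$ that is contained in every $\tau(P_i)$.
\end{claim}

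\begin{poc}
Suppose that no $t'$ classes are linked. Fix a coloring witnessing this for each collection of $t'$ classes, and refine the classes by all these colorings. The resulting quotient of $G$ has at most $Df^{2^D}$ vertices. The classes are independent, so a copy of $K_{t'}$ in the quotient would use $t'$ different classes. It would then contradict the coloring fixed for them. So the quotient is $K_{t'}$-free, contrary to the choice of $G$.

Start with $t'$ linked classes, and choose the $z_j$ one at a time. At step $j\le m-1$, each remaining class $P$ has at least $(1-j\beta)M\ge M/m$ elements of $\tau(P)$ that are adjacent to $z_1,\dots,z_{j-1}$. So some choice of $z_j$ works for at least a $1/m$ fraction of the remaining classes. Discard the others. At least $t$ classes survive.
\end{poc}

Since $m\beta<1$, for each $i\in[t]$ we can choose $x_i\in\tau(P_i)$ adjacent in $R$ to all $z_j$. We can then choose $x_i'$ adjacent to $x_i$ and to all $z_j$.

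Build a graph $G'$ from $G[P_1\cup\dots\cup P_t]$ as follows. For each $i$, add independent sets $X_i,X_i'$ of size $k$, and make $X_i$ complete to $P_i\cup X_i'$. Then add independent sets $Z_1,\dots,Z_{m-1}$ of size $(2t-1)k$, each complete to all vertices outside it.

As $k\to\infty$, we have $\delta(G')/|G'|\to\theta_r(2t-1)$. The neighborhoods in $G'$ have at most $t(z+1)^d+2t+m$ traces on any $z$ vertices, so $\VC(G')$ is bounded independently of $f$ and $k$. Since the classes are linked, every $F$ with $G'\to F$ and $|F|\le f$ contains $K_t$.

Finally, $G'$ is $H$-free. Given a copy of $H$ in $G'$, keep its vertices in $P_1\cup\dots\cup P_t$. Move its vertices in $X_i$, $X_i'$ and $Z_j$, one at a time, to unused vertices of $Y_{x_i}$, $Y_{x_i'}$ and $Y_{z_j}$ respectively. This is possible because each of these sets has $|H|$ vertices, and it yields a copy of $H$ in $G$. This proves~\eqref{eq:gap}.\qed

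\section{Arbitrary targets}\label{sec:target}

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $\sigma$ be the supremum in the statement. Lemma~\ref{lem:transfer} gives $\thr(K_s;\cJ)\ge\sigma$, and Proposition~\ref{prop:target} gives $\sigma>\frac{s-3}{s-2}$. Let $\sigma<\alpha<1$. Use Section~\ref{sec:setup} with $H=K_s$ and $1-\alpha<\beta<1-\sigma$. Here $q=1$, so each $W_K$ is independent.

Let $B$ be the disjoint union of $F_G$ and $R$, with each class $P$ joined to the elements of $\tau(P)$. Let $S=V(R)$. Then $G\to B$, $|B|\le D+M$ and $\delta(B,S)\ge1-\beta>\sigma$.

The common neighbors in $B$ of a copy $K$ of $K_m$ in $R$ are the classes $P\subseteq W_K$ and the indices $i$ with $Y_i\subseteq W_K$. An edge of $B$ between two of them would give an edge of $G[W_K]$. So $(B,S)$ is an $s$-template.

By the definition of $\sigma$, the graph $B$ has a homomorphism to a $\cJ$-free graph, which we may take to have at most $D+M$ vertices. The disjoint union of all $\cJ$-free graphs on at most $D+M$ vertices is $\cJ$-free, because the members of $\cJ$ are connected. Hence $\thr(K_s;\cJ)\le\alpha$.\qed

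\subsection{A partition theorem without VC-dimension}
Part (3) of Theorem~\ref{thm:target} rests on the following result. It applies to every dense $K_s$-free graph $G$, since $(G,V(G))$ is an $s$-template. For $y=2$ the parts are independent, and we recover the upper bound $\frac{2s-5}{2s-3}$ on the chromatic threshold of $K_s$. The partition is of the kind used in~\cite{Lu,ABGKM}.

\begin{theorem}\label{thm:partition}
For all $s\ge3$, $y\ge2$ and $\eps>0$ there is $M$ with the following property. If $(B,S)$ is an $s$-template with $\delta(B,S)\ge\theta_s(y)+\eps$, then $V(B)$ can be partitioned into at most $M$ sets, each inducing a graph with fractional chromatic number less than $y$.
\end{theorem}

\begin{proof}
Replacing every vertex of $S$ by the same number of twins preserves the hypotheses. So we may assume that $n=|S|$ is large. Put $\beta=1-\theta_s(y)-\eps/2$, $\gamma=1-m\beta$ and $\eta=\eps/4$, and let $\xi<\eta$ be small in terms of $\eta$ and $s$. As before, $\gamma>0$ and $\beta/\gamma<y$.

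Apply the degree form of the regularity lemma~\cite{KS} to $B[S]$. It gives a partition $S=V_0\cup V_1\cup\dots\cup V_k$, with $k$ bounded in terms of $\xi$ and $|V_0|\le\xi n$, and a spanning subgraph $R$ of $B[S]$ with the following properties.
\begin{itemize}
\item Every vertex loses at most $(\eta+\xi)n$ neighbors, so $\delta(R)\ge(1-\beta)n$.
\item The clusters $V_1,\dots,V_k$ have equal size and are independent in $R$.
\item Every pair of clusters is $\xi$-regular in $R$, with density $0$ or greater than $\eta$.
\end{itemize}

For $v\in V(B)$, let $X(v)$ be the union of the clusters $V_i$ with $|N_B(v)\cap V_i|\ge\eta|V_i|$. Then $|N_B(v)\cap X(v)|\ge(1-\beta)n$. Moreover, $R[X(v)]$ is $K_{m+1}$-free. Otherwise $X(v)$ contains $m+1$ clusters that are pairwise regular with density greater than $\eta$. The counting lemma then gives a copy of $K_{m+1}$ in $N_B(v)\cap S$, which is impossible in a template.

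Partition $V(B)$ into at most $2^k$ sets according to $X(v)$. Let $U$ be one of them, with $X(v)=X$ for all $v\in U$, and let $\nu$ be a probability measure on $U$. Define $g(z)=\nu(U\setminus N_B(z))$ for $z\in X$, and $g(z)=1$ for $z\in S\setminus X$. The average of $g$ is at most $\beta$.

Take $z_1,\dots,z_{m+1}$ from Lemma~\ref{lem:greedy}. One of these vertices lies outside $X$, so $g(z_{m+1})=1$. Hence $\sum_{i\le m}g(z_i)\le1-\gamma/\beta$. The common neighbors of $z_1,\dots,z_m$ in $U$ therefore form an independent set of measure at least $\gamma/\beta$. Thus $\chi_f(B[U])\le\beta/\gamma<y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:target}}
The upper bound in (1) is Theorem~\ref{thm:upper} with $q=1$. The lower bound is Proposition~\ref{prop:target} with $U=\emptyset$. For (2), let $U$ consist of $s-2$ dominating vertices. Then $\chi_f(J-U)=x-s+2\ge2$, and Proposition~\ref{prop:target} matches the upper bound.

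For (3), fix a rational $y$ with $x-m<y\le x$, and let $\eps>0$. Choose a rational $y'\in[2,y)$ with $\theta_s(y')<\theta_s(y)+\eps$. Let $M$ be given by Theorem~\ref{thm:partition} for $y'$ and $\eps$. Apply Lemma~\ref{lem:kneser}(1) to a graph with fractional chromatic number $y'$. We obtain $\Gamma=\KG(a,b)$ with $a/b=y$ such that every partition of $V(\Gamma)$ into at most $M$ sets has a part with fractional chromatic number at least $y'$.

So every $s$-template with $\delta(B,S)\ge\theta_s(y')+\eps$ is itself $\Gamma$-free, and does not force $\Gamma$. As $a>2b$, the graph $\Gamma$ is connected, and Theorem~\ref{thm:formula} gives
\[\thr(K_s;\Gamma)\le\theta_s(y)+2\eps .\]

Take a graph $\Gamma'$ with $\chi_f(\Gamma')=x-m$, and let $J$ be the disjoint union of $\Gamma$ and $K_m\vee\Gamma'$. Then $\chi_f(J)=x$. Every $\Gamma$-free graph is $J$-free, so $\thr(K_s;J)\le\theta_s(y)+2\eps$. Deleting the clique $K_m$ from $J$ leaves a graph with fractional chromatic number $y$. So Proposition~\ref{prop:target} gives $\thr(K_s;J)\ge\theta_s(y)$. The values $\theta_s(y)$ are dense in $[\theta_s(x),\theta_s(x-m)]$, which proves (3).\qed

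\section{Concluding remarks}\label{sec:end}
Theorems~\ref{thm:target} and~\ref{thm:formula} remain true when $K_s$ is replaced by any $s$-chromatic graph $H$ that contains $K_s$ and has an edge whose deletion lowers the chromatic number. Indeed, the upper bounds use only that $q(H)=1$, and the constructions are $K_s$-free.

We have not found a closed formula for all pairs $(H,J)$. Theorem~\ref{thm:formula} is exact, but we can evaluate its supremum only in special cases. By Theorem~\ref{thm:target}(3), no function of $\chi_f(J)$ alone gives the answer. Theorem~\ref{thm:rate} likewise does not say which alternative holds for a given $H$. The second one holds whenever $q(H)<\infty$ and $H$ contains $K_{\chi(H)}$, by Proposition~\ref{prop:multi}.

\begin{problem}
For every $H$ with $q(H)<\infty$, decide whether $t\big(\thr(H;K_t)-\cthr(H)\big)$ converges as $t\to\infty$, and find its limit.
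\end{problem}

Finally, Theorem~\ref{thm:multi} gives $\thr(K_{1,a,b};K_{1+a+b})=\frac{a}{1+a+b}$ for $a\le b$. The same quantity was shown in~\cite{GHL} to be a lower bound for the homomorphism threshold of $K_{1,a,b}$, and is conjectured there to be its value when it is at least $\frac13$. That conjecture asks for a $K_{1,a,b}$-free image and does not bound the VC-dimension, so our results do not settle it.

\begin{thebibliography}{99}
\small
\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris. The chromatic thresholds of graphs. \emph{Adv. Math.} 235 (2013), 261--295.
\bibitem{AFL} N.~Alon, P.~Frankl and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.
\bibitem{BSTW} R.~Bourneuf, R.~Steiner, S.~Thomass\'e and Y.~Wigderson. Asymmetric homomorphism thresholds for graphs of large odd girth. arXiv:2609.25390.
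\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. On a valence problem in extremal graph theory. \emph{Discrete Math.} 5 (1973), 323--334.
\bibitem{GHL} L.~Gishboliner, X.~Huang and H.~Liu. Homomorphism and VC-dimension thresholds: spectra and separations. arXiv:2608.24623.
\bibitem{GHW} L.~Gishboliner, E.~Hurley and Y.~Wigderson. Asymmetric results about graph homomorphisms. arXiv:2502.20278.
\bibitem{GL} W.~Goddard and J.~Lyle. Dense graphs with small clique number. \emph{J. Graph Theory} 66 (2011), 319--331.
\bibitem{Har} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{Hau} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.
\bibitem{HLZH} J.~Hu, Q.~Liu, L.~Zhang and Y.~Hong. The bounded-VC chromatic thresholds of graphs. arXiv:2608.27068.
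\bibitem{HL} X.~Huang and H.~Liu. Minimum-degree thresholds beyond bounded colourability. arXiv:2610.39759.
\bibitem{HLRX} X.~Huang, H.~Liu, M.~Rong and Z.~Xu. Interpolating chromatic and homomorphism thresholds. arXiv preprint, February 2025.
\bibitem{HRS} X.~Huang, M.~Rong and C.~Shangguan. Exact homomorphism thresholds beyond cliques. arXiv:2607.28241.
\bibitem{Kim} J.~Kim, H.~Liu, C.~Shangguan, G.~Wang, Z.~Wu and Y.~Xue. Stability with minuscule structure for chromatic thresholds. arXiv:2506.14748.
\bibitem{Kl} D.~J.~Kleitman. Families of non-disjoint subsets. \emph{J. Combin. Theory} 1 (1966), 153--155.
\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2 (1996), 295--352.
\bibitem{LSSX} H.~Liu, C.~Shangguan, J.~Skokan and Z.~Xu. Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon. arXiv:2403.17910.
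\bibitem{Lu} T.~{\L}uczak. On the structure of triangle-free graphs of large minimum degree. \emph{Combinatorica} 26 (2006), 489--493.
\bibitem{NZ} J.~Ne\v{s}et\v{r}il and X.~Zhu. On sparse graphs with given colorings and homomorphisms. \emph{J. Combin. Theory Ser. B} 90 (2004), 161--172.
\bibitem{Ni} V.~Nikiforov. Chromatic number and minimum degree of $K_r$-free graphs. arXiv:1001.2070.
\bibitem{OS} H.~Oberkampf and M.~Schacht. On the structure of dense graphs with bounded clique number. \emph{Combin. Probab. Comput.} 29 (2020), 641--649.
\bibitem{SU} E.~R.~Scheinerman and D.~H.~Ullman. \emph{Fractional Graph Theory}. Wiley, 1997.
\bibitem{ST} G.~Simonyi and G.~Tardos. Local chromatic number, Ky Fan's theorem, and circular colorings. \emph{Combinatorica} 26 (2006), 587--626.
\bibitem{Th} C.~Thomassen. On the chromatic number of triangle-free graphs of large minimum degree. \emph{Combinatorica} 22 (2002), 591--596.
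\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16 (1971), 264--280.
\end{thebibliography}

\end{document}
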